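\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{coroa}{Corollary A}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\HH{\mathbb{H}}
\def\TOP{\mathrm{TOP}}
\def\OO{\mathrm{O}}
\def\BB{\mathbf{B}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Positively Curved Manifolds with No Smooth Structure]{Positively Curved Alexandrov Manifolds with No Smooth Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


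\begin{abstract}
In every odd dimension $n\geq 9$ we find infinitely many closed topological manifolds that carry an Alexandrov metric of curvature at least $1$ and are not homeomorphic to any smooth manifold. As a corollary, Riemannian manifolds of non-negative sectional curvature can collapse to a non-smoothable manifold. The examples are fake lens spaces. In dimensions $5$ and $7$ the same construction gives smoothable manifolds of curvature at least $1$ that are covered by a sphere and are not homeomorphic to spherical space forms.
\end{abstract}

\maketitle

\section*{Introduction}

Which closed manifolds admit a metric of positive curvature is one of the oldest questions in global geometry. Lower curvature bounds can be expressed by triangle comparison, so the question makes sense for topological manifolds. By an \emph{Alexandrov manifold} we mean a topological manifold with a complete length metric of curvature bounded below \cite{BGP}. Such a metric comes with no smooth structure, and one would like to know whether this freedom produces any new positively curved manifolds.

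It certainly produces new metrics. Let $P$ be the Poincar\'e homology sphere. By the theorem of Cannon and Edwards \cite{Ca, Ed}, its double spherical suspension is homeomorphic to $S^5$, and Kapovitch \cite{Ka} showed that this metric of curvature at least $1$ is not a non-collapsed limit of Riemannian metrics with a lower sectional curvature bound. The underlying manifold, however, is the standard sphere. Lange \cite{La} determined all finite linear quotients of Euclidean space that are topological manifolds. Galaz-Garc\'ia \cite{Ga} showed that the classification of simply connected, positively or non-negatively curved $4$-manifolds with circle symmetry is the same in the Alexandrov and Riemannian settings. Galaz-Garc\'ia and Zarei \cite{GZ} proved that closed, simply connected cohomogeneity one manifolds of dimension at most $7$ are smoothable, even when they contain bundles of cones over $P$.

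Without a condition on the sign of the curvature, an Alexandrov manifold need not be smoothable. Ge and Qian \cite{GQ} recently used the cone over $P$ to realize manifolds with no PL structure as collapsed limits of Riemannian manifolds, under lower sectional curvature bounds and positive Ricci curvature bounds. This leaves the following question: \emph{is every closed, positively curved Alexandrov manifold homeomorphic to a positively curved Riemannian manifold, or at least to a smooth one?} We are not aware of a counterexample in the literature. In this article we show that the answer is no.

The examples are easy to write down. Let $I$ be the binary icosahedral group, viewed as a group of $120$ unit quaternions, so that $P=S^3/I$. Let $n=2m+3$ with $m\geq 1$, let $q>1$ be prime to $30$, and let $C_q\subset\C$ be the group of $q$-th roots of unity. The group $I\times C_q$ acts on the unit sphere $S^n\subset \HH\oplus\C^m$ by
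\[
(g,z)\cdot(v,w)=(zvg^{-1},\,zw).
\]
We give
\[
M(n,q)=S^n/(I\times C_q)
\]
the quotient metric. Our main result is the following.

\begin{thma}
The space $M(n,q)$ is a closed topological $n$-manifold with fundamental group $C_q$ and curvature at least $1$. If $n\geq 9$ and $7$ divides $q$, then $M(n,q)$ is not homeomorphic to any smooth manifold.

In particular, in each odd dimension $n\geq 9$ there are infinitely many homotopy types of closed, positively curved Alexandrov manifolds with no smooth structure.
\end{thma}

These spaces are limits of Riemannian manifolds. Thus the phenomenon of collapse to a non-smoothable manifold, studied in \cite{GQ}, persists in non-negative sectional curvature.

\begin{coroa}
For each odd $n\geq 9$ there is a closed smooth $(n+3)$-manifold with a family of Riemannian metrics satisfying $\sec\geq 0$ and $\Ric\geq n-1$ that converges, in the Gromov--Hausdorff sense, to a closed topological $n$-manifold with no smooth structure.
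\end{coroa}

Gromoll and Grove \cite{GG} classified the non-simply connected Riemannian manifolds with $\sec\geq 1$ and diameter $\pi/2$. In odd dimensions they are all spherical space forms. Our second theorem shows that for Alexandrov manifolds this fails up to homeomorphism, starting in dimension $5$. It also shows that the dimension bound in Theorem~A is sharp for our family.

\begin{thmb}
Let $n\geq 5$ be odd and let $q>1$ be prime to $30$.
\begin{itemize}
\item[(1)] The manifold $M(n,q)$ has diameter $\pi/2$ and its universal cover is homeomorphic to $S^n$, but it is not homeomorphic to a spherical space form.
\item[(2)] If $n\leq 11$, then $M(n,q)$ is smoothable if and only if $n\leq 7$ or $7$ does not divide $q$.
\end{itemize}
\end{thmb}

\begin{remark}
The obstruction in Theorem~A is stable. Taking a product with a circle therefore gives closed, non-negatively curved, non-smoothable manifolds in the even dimensions $n\geq 10$ as well. We do not know whether a positively curved example can be simply connected.
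\end{remark}

Since $q$ is odd, $H^4(M(n,q);\Z/2)=0$. Hence the Kirby--Siebenmann class vanishes and our manifolds, unlike those mentioned above, do have PL structures. The obstruction to smoothing them lies in degree $8$ and comes from the $7$-torsion in the group of homotopy $7$-spheres. To find it, we extend the action of $C_q$ to a circle action on the cone over $P$. This gives a topological $\R^5$-bundle over $\C P^\infty$, and we show that its second rational Pontryagin class has denominator $7$.

Our formula for the $L$-class of this bundle is a version, for topological bundles, of Zagier's formula for the $L$-class of an orbit space \cite{Za}. Zagier's formula was applied to cones over $P$ in \cite{GZ} to compute a first Pontryagin class. Forming joins is a classical way to construct fake lens spaces (see \cite[Chapter~14E]{Wa}).

Section~\ref{S:prelim} contains the background and the elementary properties of $M(n,q)$. In Section~\ref{S:L} we compute the characteristic classes of the cone bundle. Theorem~A is proved in Section~\ref{S:A}, Corollary~A in Section~\ref{S:corA}, and Theorem~B in Section~\ref{S:B}.

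\section{Preliminaries}\label{S:prelim}

Throughout, $T\subset\C\subset\HH$ is the unit circle. It acts on $\HH$ by left multiplication, and $I$ acts on $\HH$ by $g\cdot v=vg^{-1}$. The two actions commute, so $T$ acts on the open cone $\HH/I$ over $P$. We set
\[
F=(\HH/I)\times\R,
\]
with $T$ acting trivially on the second factor. The origin of $F$ is fixed by $T$.

\subsection{The spaces $M(n,q)$}

The double suspension theorem \cite{Ca, Ed} states that the double suspension of a homology sphere is homeomorphic to a sphere. The one-point compactification of $F$ is the double suspension of $P$, so $F$ is homeomorphic to $\R^5$. For the same reason, the join
\[
\Sigma=S^n/I=P*S^{2m-1}
\]
is homeomorphic to $S^n$. The circle $T$ acts on $\Sigma$ by $z\cdot[v,w]=[zv,zw]$, and $M(n,q)=\Sigma/C_q$.

\begin{proposition}\label{p:basic}
The space $M(n,q)$ is a closed topological manifold with universal cover $\Sigma$ and fundamental group $C_q$. It has curvature at least $1$ and diameter $\pi/2$.
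\end{proposition}

\begin{proof}
Suppose that $z\in C_q$, $z\neq 1$, fixes $[v,w]\in\Sigma$. Then $w=0$ and $zv=vg$ for some $g\in I$. Hence $z$ is conjugate to $g$, and its order divides both $q$ and $120$. This is impossible, so $C_q$ acts freely on $\Sigma$ and the first assertion follows.

The quotient of a space of curvature at least $1$ by a finite group of isometries has curvature at least $1$ \cite{BGP}. No non-zero vector of $\HH\oplus\C^m$ is fixed by $I\times C_q$. Therefore each orbit in $S^n$ has barycenter $0$ and meets every closed hemisphere, so the diameter is at most $\pi/2$. The orbits of points $(v,0)$ and $(0,w)$ are at distance $\pi/2$.
\end{proof}

\subsection{Smoothing theory}

We write $\tau(Y)$ for the tangent microbundle of a topological manifold $Y$ \cite{Mi1}. Stable microbundles are classified by $B\TOP$. We will use the following facts, for which we refer to \cite{KS}, \cite{KM} and \cite{BV}.

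\begin{itemize}
\item[(S1)] There is a fibration of infinite loop spaces $B\OO\to B\TOP\to\BB$, where $\BB=B(\TOP/\OO)$. Thus a microbundle $\xi$ over a complex $Y$ determines an element $\theta(\xi)$ of the abelian group $[Y,\BB]$. This element is natural and additive under Whitney sums. It vanishes if and only if $\xi$ is stably isomorphic to a vector bundle.

\item[(S2)] A closed topological manifold $Y$ of dimension at least $5$ is smoothable if and only if $\theta(\tau(Y))=0$.

\item[(S3)] All homotopy groups of $\BB$ are finite. For $i\leq 11$ the non-zero groups $\pi_i(\BB)$ occur for $i=4,8,9,10,11$, and have orders $2,28,2,8,6$, respectively.

\item[(S4)] The map $B\OO\to B\TOP$ is an isomorphism on rational cohomology, so microbundles have rational Pontryagin classes $p_i$ and Hirzebruch classes $L_i$. The signature theorem $\sign(Y)=\langle L(\tau(Y)),[Y]\rangle$ holds for closed, oriented topological manifolds.
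\end{itemize}

Here $L=1+L_1+L_2+\cdots$ is the multiplicative sequence of $x/\tanh x$, so that
\begin{equation}\label{e:L12}
L_1=\frac{p_1}{3},\qquad L_2=\frac{7p_2-p_1^2}{45}.
\end{equation}
We abbreviate $L(\tau(Y))$ to $L(Y)$.

By (S3), the space $\BB$ is weakly equivalent to the product of its primary parts. Its $7$-primary part is $7$-connected, with eighth homotopy group $\Z/7$. Pulling back the fundamental class of this factor along $\theta(\xi)$ defines a natural class
\[
\omega(\xi)\in H^8(Y;\Z/7).
\]
It vanishes for vector bundles and does not change when a vector bundle is added to $\xi$. If $Y$ is a finite complex of dimension at most $8$, then $[Y,\BB]$ is finite, its $7$-primary part is $H^8(Y;\Z/7)$, and $\omega(\xi)$ is the $7$-primary component of $\theta(\xi)$.

\subsection{The $G$-signature theorem}

Let a finite group $G$ act smoothly and effectively on a closed, oriented manifold $X$ of dimension divisible by $4$, preserving the orientation. Since $H^*(X/G;\Q)=H^*(X;\Q)^G$, we have
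\begin{equation}\label{e:average}
|G|\,\sign(X/G)=\sum_{g\in G}\sign(g,X).
\end{equation}
We need the following case of the theorem of Atiyah and Singer \cite{AS}, in the normalization of \cite{HZ}. Suppose that the normal bundle of the fixed point set $Z$ of $g$ is a sum of complex line bundles $\lambda_k$, on which $g$ acts by $e^{i\varphi_k}\neq 1$. Orient $Z$ compatibly with $X$ and with these complex structures. Then
\begin{equation}\label{e:Gsign}
\sign(g,X)=\Big\langle L(Z)\prod_k\coth\Big(c_1(\lambda_k)+\frac{i\varphi_k}{2}\Big),[Z]\Big\rangle .
\end{equation}

\section{Characteristic classes of the cone bundle}\label{S:L}

Given a principal $T$-bundle $Q\to B$, we form the associated bundles
\[
\lambda=Q\times_T\C,\qquad E=Q\times_T\HH,\qquad \eta=Q\times_TF=(E/I)\times\R,
\]
and we put $y=c_1(\lambda)$. The bundle $\eta$ has fiber $\R^5$ and a zero section, so it is a microbundle.

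Left multiplication by $i$ makes $E$ a complex vector bundle, on which $I$ acts by complex linear maps. For each $g\in I$ there is a splitting $E\cong\lambda\oplus\lambda$ in which $g$ acts by $(e^{i\varphi},e^{-i\varphi})$, where $\cos\varphi=\re g$. In particular, the Euler class of $E$ is $y^2$, and the $L$-class of this vector bundle is $(y/\tanh y)^2$.

\begin{proposition}\label{p:L}
The $L$-class of $\eta$ is the power series
\[
L(\eta)=y^2\sum_{g\in I}\frac{\cosh 2y+\re g}{\cosh 2y-\re g}.
\]
\end{proposition}

The term $g=1$ equals $(y/\tanh y)^2$. Considering the universal bundle over $\C P^\infty$, we see that there is a unique power series $\delta\in\Q[[y^2]]$ such that
\begin{equation}\label{e:delta}
L(\eta)-\Big(\frac{y}{\tanh y}\Big)^2=y^2\delta(y)
\end{equation}
for all $Q$. We will determine $\delta$ by interpreting it as a relative characteristic class, in the manner of \cite{Ke}.

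Suppose that $\xi_0$ and $\xi_1$ are microbundles over a manifold $Y$, and that an isomorphism between them is given over an open subset $A$. Their classifying maps then come with a homotopy over $A$. This defines a class in $H^*(Y,A;\Q)$ whose image in $H^*(Y;\Q)$ is $L(\xi_1)-L(\xi_0)$. The class is natural for maps of pairs and is unchanged by stabilization.

\begin{definition}
A smooth $I$-manifold $Y$ with fixed point set $Z$ is \emph{admissible} if the action on $Y\setminus Z$ is free and an invariant tubular neighborhood of $Z$ is identified with $E$, for some principal $T$-bundle $Q\to Z$.
\end{definition}

If $Y$ is admissible, then $Y^*=(Y/I)\times\R$ is a topological manifold, because $F\cong\R^5$. The projection $\pi\colon Y\times\R\to Y^*$ is a local homeomorphism away from $Z\times\R$. There it identifies $\tau(Y\times\R)$ with $\pi^*\tau(Y^*)$. Suppressing the factor $\R$, we obtain a class
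\[
d(Y)\in H^*(Y,Y\setminus Z;\Q)
\]
with image $\pi^*L(Y^*)-L(Y)$ in $H^*(Y;\Q)$. By excision and the Thom isomorphism,
\[
d(Y)=U\smile\gamma(Y)
\]
for a unique class $\gamma(Y)\in H^*(Z;\Q)$, where $U$ is the Thom class of $E$. The class $\gamma(Y)$ is compatible with restriction to invariant open subsets and with replacing $Y$ by $Y\times\R^k$. In particular, $\gamma(Y)=\gamma(E)$.

\begin{lemma}\label{l:gamma}
If $B$ is a closed, stably parallelizable smooth manifold, then $\gamma(E)=\delta(y)$ for every principal $T$-bundle $Q\to B$.
\end{lemma}

\begin{proof}
Choose $r$ with $2r\geq\dim B+4$. Let $B'$ be an open tubular neighborhood of $\C P^r$ in a Euclidean space of dimension greater than $2\dim B+1$. Extend the Hopf bundle over $B'$, and let $E'$, $\eta'$ and $y'$ be the associated objects.

The manifold $(E')^*$ is the total space of $\eta'$. Along the zero section its tangent microbundle is therefore $\tau(B')\oplus\eta'$ \cite[Theorem~5.9]{Mi1}. The corresponding statement holds for $E'$, and $\tau(B')$ is trivial. Restricting $d(E')$ to the zero section and using \eqref{e:delta}, we find
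\[
(y')^2\,\gamma(E')=L(\eta')-\Big(\frac{y'}{\tanh y'}\Big)^2=(y')^2\,\delta(y').
\]
Multiplication by $(y')^2$ is injective on $H^k(B';\Q)$ for $k\leq 2r-4$. Hence $\gamma(E')=\delta(y')$ in all degrees up to $\dim B$.

By general position, $Q$ is induced by a smooth embedding $B\to B'$. The normal bundle of this embedding is stably trivial and has rank greater than $\dim B$, so it is trivial. The part of $E'$ lying over a tubular neighborhood of $B$ is thus isomorphic to $E\times\R^k$. It follows that $\gamma(E)=\gamma(E')|_B=\delta(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:L}]
For $g\neq 1$ with $\re g=\cos\varphi$, put
\[
\delta_g(y)=\coth\Big(y+\frac{i\varphi}{2}\Big)\coth\Big(y-\frac{i\varphi}{2}\Big)=\frac{\cosh 2y+\re g}{\cosh 2y-\re g}.
\]
We must show that $\delta=\sum_{g\neq 1}\delta_g$. Both sides are even, so we fix $j\geq 0$ and compare the coefficients of $y^{2j}$.

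Let $B=(S^2)^{2j}$, which is a point if $j=0$. Choose $Q\to B$ so that $y$ is the sum of the orientation classes of the factors. Then $B$ is stably parallelizable and $\langle y^{2j},[B]\rangle=(2j)!\neq 0$.

The sphere bundle $S(E)$ is a closed, oriented manifold of dimension $4j+3$ with a free action of $I$. The bordism group $\Omega^{\mathrm{SO}}_{4j+3}(BI)$ is finite. Hence, for some $N\geq 1$, the union of $N$ copies of $S(E)$ bounds a compact, oriented manifold with a free, orientation-preserving action of $I$. Gluing in $N$ copies of the disc bundle $D(E)$ gives a closed, oriented, admissible $I$-manifold $X$ whose fixed point set consists of $N$ copies of $B$.

Let $W=X/I$, so that $X^*=W\times\R$. The product $W\times\C P^2$ is a closed topological manifold, even when $j=0$. Its $L$-class is $L(X^*)\times L(\C P^2)$. Applying (S4) to it gives
\[
\sign(W)=\langle L(X^*),[W]\rangle .
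\]
The projection $X\to W$ has degree $120$, so Lemma~\ref{l:gamma} yields
\begin{align*}
120\,\sign(W)&=\langle \pi^*L(X^*),[X]\rangle\\
&=\langle L(X),[X]\rangle+\langle d(X),[X]\rangle\\
&=\sign(X)+N\langle\delta(y),[B]\rangle .
\end{align*}
On the other hand, $L(B)=1$, so \eqref{e:average} and \eqref{e:Gsign} give
\[
120\,\sign(W)=\sign(X)+N\sum_{g\neq 1}\langle\delta_g(y),[B]\rangle .
\]
The two coefficients of $y^{2j}$ are therefore equal.
\end{proof}

\begin{corollary}\label{c:p2}
The first two rational Pontryagin classes of $\eta$ are
\[
p_1(\eta)=724\,y^2,\qquad p_2(\eta)=\frac{469440}{7}\,y^4 .
\]
\end{corollary}

\begin{proof}
The group $I$ consists of $60$ pairs $\pm g$. They are distributed as follows, according to the value of $t=|\re g|$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
t & 1 & 0 & \frac12 & \frac{\sqrt5+1}{4} & \frac{\sqrt5-1}{4}\\ \hline
\text{number of pairs} & 1 & 15 & 20 & 12 & 12
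\end{array}
\]
Put $s=\sinh^2 2y$. The contribution of one pair to the sum in Proposition~\ref{p:L} is
\[
\frac{\cosh 2y+t}{\cosh 2y-t}+\frac{\cosh 2y-t}{\cosh 2y+t}=2+\frac{4t^2}{s+1-t^2}.
\]
The whole sum is therefore
\[
120+\frac{4}{s}+\frac{80}{4s+3}+\frac{48\,(12s+10)}{16s^2+20s+5}
=\frac{4}{s}+\frac{728}{3}-\frac{13696}{45}\,s+O(s^2).
\]
Substituting $s=4y^2+O(y^4)$ and $4/s=y^{-2}-\frac43+\frac{16}{15}y^2+O(y^4)$, we obtain
\[
L(\eta)=1+\frac{724}{3}\,y^2-\frac{54736}{45}\,y^4+\cdots .
\]
By \eqref{e:L12}, $p_1(\eta)=724\,y^2$ and $7p_2(\eta)=(724^2-54736)\,y^4=469440\,y^4$.
\end{proof}

Since $469440=7\cdot 67062+6$, the universal class $p_2(\eta)$ is not integral. We record this in a form that survives pullback to spaces with finite cohomology groups.

\begin{proposition}\label{p:omega}
For the universal bundle over $\C P^\infty$ we have $\omega(\eta)=c\,y^4$, with $c\neq 0$ in $\Z/7$.
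\end{proposition}

\begin{proof}
The group $H^8(\C P^\infty;\Z/7)$ is generated by $y^4$, so it is enough to show that $\omega(\eta)\neq 0$ over $\C P^4$. If it vanished, then $\theta(\eta)\in[\C P^4,\BB]$ would have finite order $k$ prime to $7$. By (S1), the Whitney sum $k\eta$ of $k$ copies of $\eta$ would be stably a vector bundle. The class
\[
p_2(k\eta)=k\,p_2(\eta)+\binom{k}{2}p_1(\eta)^2
\]
would then be an integer multiple of $y^4$. This contradicts Corollary~\ref{c:p2}.
\end{proof}

\section{Proof of Theorem A}\label{S:A}

The first assertion is contained in Proposition~\ref{p:basic}. Write $M=M(n,q)$, and let
\[
f\colon M\longrightarrow BC_q\longrightarrow BT=\C P^\infty
\]
be the classifying map of the covering $\Sigma\to M$, followed by the map induced by the inclusion $C_q\subset T$. In this section $\eta$ and $\lambda$ denote the universal bundles.

\begin{proposition}\label{p:tangent}
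The microbundle $\tau(M)$ is stably isomorphic to $f^*(\eta\oplus m\lambda)$.
\end{proposition}

\begin{proof}
The space $V=F\times\C^m$ is a topological manifold on which $C_q$ acts. It is the product of $\R$ with the open cone over $\Sigma$. Removing the line through the vertex leaves an invariant open subset $V_0\cong\Sigma\times\R^2$. The action on $V_0$ is free, and $V_0/C_q\cong M\times\R^2$.

Consider the bundle
\[
(V_0\times V)/C_q\longrightarrow V_0/C_q
\]
with fiber $V$, and let $\nu$ be its tangent microbundle along the fibers. The dilations of $V$ commute with $C_q$. Hence the formula $\sigma_t[u]=[u,tu]$, for $0\leq t\leq 1$, defines a homotopy of sections.

Near the diagonal, the map $(V_0\times V_0)/C_q\to V_0/C_q\times V_0/C_q$ is a homeomorphism. Thus $\sigma_1^*\nu\cong\tau(V_0/C_q)$. The microbundle $\sigma_0^*\nu$ is the bundle $(V_0\times V)/C_q$ itself, with its zero section, and its restriction to $M$ is $f^*(\eta\oplus m\lambda)$. Homotopic maps induce isomorphic microbundles \cite{Mi1}, and the result follows.
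\end{proof}

Now assume that $n\geq 9$ and that $7$ divides $q$. By Propositions~\ref{p:omega} and~\ref{p:tangent},
\[
\omega(\tau(M))=f^*\omega(\eta)=c\,f^*(y^4)\in H^8(M;\Z/7),\qquad c\neq 0 .
\]
The integral class $y^4$ restricts to a generator of $H^8(BC_q;\Z)\cong\Z/q$. This generator is not divisible by $7$, so its reduction modulo $7$ is non-zero. The homotopy fiber of $M\to BC_q$ is the $n$-sphere $\Sigma$. Since $n\geq 9$, the map
\[
H^8(BC_q;\Z/7)\longrightarrow H^8(M;\Z/7)
\]
is an isomorphism. Hence $\omega(\tau(M))\neq 0$.

The tangent microbundle is a topological invariant, and that of a smooth manifold is a vector bundle. Therefore $M$ is not homeomorphic to a smooth manifold. The same argument applies to the product of $M$ with any smooth manifold.

Finally, the values $q=7^k$, $k\geq 1$, give manifolds with distinct fundamental groups. \qed

\section{Proof of Corollary A}\label{S:corA}

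Let $S^3(t)\subset\HH$ be the sphere of radius $t$. Let $I\times C_7$ act on the Riemannian product $S^n\times S^3(t)$ by
\[
(g,z)\cdot\big((v,w),u\big)=\big((zvg^{-1},zw),\,ug^{-1}\big).
\]
If $(g,z)$ has a fixed point, the last coordinate shows that $g=1$, and then $z=1$. The quotient $N_t$ is therefore a closed Riemannian $(n+3)$-manifold, whose diffeomorphism type does not depend on $t$. It has $\sec\geq 0$, and it has $\Ric\geq n-1$ whenever $2/t^2\geq n-1$.

The projection $N_t\to M(n,7)$ is surjective and changes distances by at most $\pi t$. Hence $N_t$ converges to $M(n,7)$ as $t\to 0$, and Theorem~A completes the proof. \qed

\section{Proof of Theorem B}\label{S:B}

We treat the two assertions in Propositions~\ref{p:torsion} and~\ref{p:smooth}. The statements about the diameter and the universal cover were established in Proposition~\ref{p:basic}. As before, $M=M(n,q)$.

\begin{proposition}\label{p:torsion}
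The manifold $M$ is not homeomorphic to a spherical space form.
\end{proposition}

\begin{proof}
A spherical space form with fundamental group $C_q$ is a linear lens space. We distinguish $M$ from these by Reidemeister torsion (see \cite[\S12]{Mi2}).

Let $\zeta\neq 1$ be a $q$-th root of unity, and use the character of $C_q$ that sends $e^{2\pi i/q}$ to $\zeta$. Let $R(Y)$ denote the absolute value of the associated torsion of a space $Y$ over $BC_q$ whose twisted homology vanishes. By the work of Chapman \cite{Ch1, Ch2}, it is defined for compact ANRs and is invariant under homeomorphisms and under collapses of mapping cylinders. It also satisfies the usual sum and product formulas. For $a$ prime to $q$, write
\[
[a]=|\zeta^{a'}-1|,\qquad\text{where } aa'\equiv 1\pmod q .
\]
We use Milnor's convention, in which the linear lens space with weights $a_1,\dots,a_{m+2}$ has $R=[a_1]\cdots[a_{m+2}]$.

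The group $I\times T$ acts smoothly on $S^n$, so $\Sigma$ is a finite $T$-CW complex \cite{Il}. The isotropy groups of $T$ on $\Sigma$ are as follows.
\begin{itemize}
\item On $P$, the orbit space is the quotient of $S^2$ by the icosahedral rotation group, which is a $2$-sphere. There are three exceptional orbits, with isotropy of orders $4$, $6$ and $10$. All other orbits in $P$ have isotropy of order $2$.
\item On $\Sigma\setminus P$ the action is free. The orbit space is a bundle over $\C P^{m-1}$ with fiber the open cone over $P$.
\end{itemize}
The strata of $\Sigma/T$ with isotropy of orders $1,2,4,6,10$ thus have compactly supported Euler characteristics $m,-1,1,1,1$, respectively.

An orbit with isotropy of order $a$ projects to a circle in $M$. This circle represents the element $e^{2\pi ia'/q}$ of $C_q$, so it is acyclic and has torsion $[a]$. An equivariant $k$-cell of this type contributes a copy of $D^k\times S^1$ to $M$, attached along $S^{k-1}\times S^1$. By the sum and product formulas, attaching it multiplies $R$ by $[a]^{(-1)^k}$. Taking the product over all cells, we obtain
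\begin{equation}\label{e:R}
R(M)=[1]^m\,[2]^{-1}\,[4]\,[6]\,[10].
\end{equation}

Suppose that $M$ is homeomorphic to a linear lens space. We may absorb the induced automorphism of $C_q$ into the weights. Then \eqref{e:R} equals $[a_1]\cdots[a_{m+2}]$ for every $\zeta\neq 1$.

Franz's independence lemma \cite[\S12]{Mi2} states the following. If integers $e_j$, indexed by $j\in(\Z/q)^\times$, satisfy $e_j=e_{-j}$, $\sum_j e_j=0$ and $\prod_j(\zeta^j-1)^{e_j}=1$ for every $q$-th root of unity $\zeta\neq 1$, then all $e_j$ vanish. Both of our expressions have total exponent $m+2$, and $[a]^2=(\zeta^{a'}-1)(\zeta^{-a'}-1)$. The lemma therefore shows that each class in $(\Z/q)^\times/\{\pm1\}$ occurs with the same exponent in both.

Since $q>1$ is prime to $30$, the number $2$ is not congruent to $\pm1$, $\pm4$, $\pm6$ or $\pm10$ modulo $q$. The class of $2$ thus has exponent $-1$ in \eqref{e:R}. For a linear lens space all exponents are non-negative, which is a contradiction.
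\end{proof}

By Theorem~A, the next proposition finishes the proof of assertion (2).

\begin{proposition}\label{p:smooth}
If $n\leq 7$, or if $n\leq 11$ and $7$ does not divide $q$, then $M$ is smoothable.
\end{proposition}

\begin{proof}
In either case, (S3) shows that the order of $\pi_i(\BB)$ is prime to $q$ for every $i\leq n$. The group $C_q$ lies in the connected group $T$, so it acts trivially on the cohomology of $\Sigma$. By transfer, the covering $\Sigma\to M$ induces isomorphisms on cohomology with coefficients in $\pi_i(\BB)$, for every $i\leq n$.

Both spaces are $n$-dimensional polyhedra, so maps into $\BB$ may be computed using its $n$-th Postnikov stage. Induction over the Postnikov tower then shows that $[M,\BB]\to[\Sigma,\BB]$ is a bijection. It sends $\theta(\tau(M))$ to $\theta(\tau(\Sigma))$, which vanishes because $\Sigma$ is homeomorphic to $S^n$. Hence $\theta(\tau(M))=0$, and $M$ is smoothable by (S2).
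\end{proof}

\end{document}
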